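\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dF}{\dim_{\mathrm F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Exact attractor dimension for rotating BEC]
{The exact dimension of the global attractor in a dissipative model of rotating Bose-Einstein condensates}
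\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the damped Gross-Pitaevskii equation for a condensate in a rotating harmonic trap in two or three dimensions. Cheskidov, Marahrens and Sparber constructed its global attractor in the $L^2$ topology and bounded the dimension from above. We compute this dimension for the cubic equation and for other odd powers. The Hausdorff and fractal dimensions both equal twice the number of eigenvalues of the linear Hamiltonian below the chemical potential, however weak the damping. For general powers we prove upper and lower bounds of the same order. The attraction holds in the energy norm, uniformly over all initial data, and the energy-critical case is included. The fractal dimension is found by combining the \L ojasiewicz-Simon inequality with Yomdin's reparametrization method.
\end{abstract}


\maketitle

\section{Introduction}

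\subsection{Physical motivation}
A Bose-Einstein condensate (BEC) in a rapidly rotating trap develops quantized vortices, which then settle into a lattice. The Gross-Pitaevskii equation conserves energy and does not describe this relaxation. Tsubota, Kasamatsu and Ueda \cite{TKU} therefore added a phenomenological damping. In the rotating frame, and after a rescaling of time, their model takes the form
\begin{equation}\label{GP}
-e^{i\vartheta}\partial_t\psi=H_\Omega\psi+\lambda|\psi|^{2\sigma}\psi-\mu\psi,\qquad \psi_{\mid t=0}=\psi_0,
\end{equation}
where $x\in\R^d$, $d\in\{2,3\}$, and
\[
H_\Omega=-\tfrac12\Delta+\tfrac12\omega^2|x|^2-\Omega L,\qquad L=-i(x_1\partial_{x_2}-x_2\partial_{x_1}).
\]
Here $\omega$ is the trap frequency, $\Omega$ the speed of rotation, $\lambda$ the strength of the interaction and $\mu$ the chemical potential. The physical nonlinearity is the cubic one, $\sigma=1$. The damping is measured by $\cos\vartheta$, which is small in applications.

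Each eigenfunction of $H_\Omega$ with eigenvalue below $\mu$ is an unstable mode of the state $\psi=0$. Faster rotation lowers the energy of modes with large angular momentum, and instabilities are thought to drive the nucleation of vortices, cf.\ \cite{CGKT}. We shall show that these linear modes account exactly for the number of degrees of freedom of the nonlinear long time dynamics.

\subsection{Mathematical setting and main result}
Throughout, we assume
\begin{equation}\label{par}
\omega>|\Omega|,\qquad |\vartheta|<\tfrac\pi2,\qquad \lambda>0,\qquad \sigma>0,\qquad \mu\in\R,
\end{equation}
and we write $\Sigma=\{u\in H^1(\R^d):|x|u\in L^2(\R^d)\}$.

The starting point is the work of Cheskidov, Marahrens and Sparber \cite{CMS}. For $\sigma<\frac{d}{2(d-2)}$ they proved that \eqref{GP} is globally well-posed in $\Sigma$ and has a global attractor $\A$ in the $L^2$ topology, which is trivial if $\mu<\frac{d\omega}2$. For $\sigma\ge\frac2d$ they also bounded its dimension from above. They left open the true size of $\A$, its compactness in $\Sigma$, and the limiting behavior of individual solutions. Later work treats related problems: a mass conserving variant \cite{AS}, a time discretization of the case $\vartheta=0$ \cite{LWYZ}, and a stochastic equation with harmonic potential \cite{MM}. We know of no improvement of the dimension estimate in \cite{CMS}. For the complex Ginzburg-Landau equation on bounded domains, estimates of the dimension are classical, see \cite{GH,Te}.

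Equation \eqref{GP} has a Lyapunov function. If such a system has finitely many equilibria, all hyperbolic, then the Hausdorff dimension of its attractor is the largest instability index \cite{BV}. This does not apply here, because phase invariance makes every nonzero steady state degenerate. Moreover, even in the hyperbolic case that argument says nothing about the fractal dimension, which may a priori be larger because of the way stable and unstable manifolds intersect. This difficulty is pointed out by Zelik \cite{Ze} and by Ilyin, Kostianko and Zelik \cite{IKZ}.

Let $N(\mu)$ be the number of eigenvalues of $H_\Omega$ strictly below $\mu$, counted with multiplicity. Explicitly,
\begin{equation}\label{N}
N(\mu)=\#\Big\{k\in\N_0^d:\ \tfrac{d\omega}2+k_1(\omega-\Omega)+k_2(\omega+\Omega)+k_3\omega<\mu\Big\},
\end{equation}
where the term $k_3\omega$ is absent if $d=2$. We work in the energy space $X=\Sigma\cap L^{2\sigma+2}(\R^d)$ and suppose that
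\begin{equation}\label{range}
d=2,\qquad\text{or}\qquad \sigma\le2,\qquad\text{or}\qquad \cos\vartheta\ge\frac{\sigma}{\sigma+1}.
\end{equation}
In the first two cases $X=\Sigma$. We denote by $\dH$ the Hausdorff dimension and by $\dF$ the fractal (upper box-counting) dimension.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and assume \eqref{par} and \eqref{range}. For each $\psi_0\in X$, equation \eqref{GP} has exactly one solution $\psi\in C([0,\infty);X)$. The values of the solutions defined for all $t\in\R$ form a compact, connected, invariant set $\A\subset X$, and
\[
\sup_{\psi_0\in X}\ \inf_{\phi\in\A}\|\psi(t)-\phi\|_X\longrightarrow0\quad\text{as }t\to+\infty.
\]
One has $\A=\{0\}$ if and only if $\mu\le\frac{d\omega}2$. The dimensions of $\A$ are the same in $X$ and in $L^2(\R^d)$, and the following holds.
\begin{itemize}
\item[(i)] If $\sigma$ is an integer, in particular for the cubic equation, then
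\[
\dH\A=\dF\A=2N(\mu).
\]
Every solution converges in $X$ to a single steady state, and $\A$ consists of the steady states and the heteroclinic orbits between them.
\item[(ii)] For arbitrary $\sigma$,
\[
2N(\mu)\le\dH\A\le\dF\A\le4N(2\nu\mu),\qquad \nu=\max\Big\{1,\ \sigma\,\frac{1-\cos\vartheta}{\cos\vartheta}\Big\}.
\]
\end{itemize}
\end{theorem}

The formula in (i) requires no genericity assumption, holds also when $\mu$ is an eigenvalue, and does not involve $\lambda$, $\sigma$ or $\vartheta$. It gives
\[
\dF\A\sim\frac{2\mu^d}{d!\,\omega^{d-2}(\omega^2-\Omega^2)}\quad\text{as }\mu\to\infty,
\]
and
\[
\dF\A=2\Big\lceil\frac{\mu-d\omega/2}{\omega-|\Omega|}\Big\rceil\quad\text{if }0<\mu-\tfrac{d\omega}2\le\omega.
\]
By \eqref{doubling} below, the two bounds in (ii) are of the same order as $\mu\to\infty$ and as $|\Omega|\to\omega$. Thus, for fixed $\mu>\frac{d\omega}2$ and all admissible $\sigma$, the dimension diverges like $(\omega-|\Omega|)^{-1}$. This confirms the expectation in \cite{CMS} that fast rotation enlarges the attractor. The upper bound given there grows at least like $(\omega-|\Omega|)^{-d}$.

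Two cases are not settled. For noninteger $\sigma$ we do not prove equality in the lower bound, since our argument uses analyticity of the nonlinearity. For $d=3$, $\sigma>2$ and $\cos\vartheta<\frac\sigma{\sigma+1}$ we prove nothing. In this connection we note that the undamped defocusing equation without trap can blow up for supercritical powers in three dimensions \cite{BCGS}.

The well-posedness part adapts known methods. Without trap and rotation, the energy-critical case is treated in \cite{HW} and, by energy estimates, in \cite{CLSZ}. The last condition in \eqref{range} is the monotonicity condition of \cite{OY}. The main new point is the bound $\dF\A\le2N(\mu)$. Volume contraction cannot give it: for large $\mu$, the linearization at zero expands volumes up to dimension about $(1+\frac1d)^d\,2N(\mu)$. We show instead that no steady state has more than $2N(\mu)$ directions in which $\A$ can extend, and that orbits have uniformly bounded length. It follows that $\A$ is exponentially close to the forward images of finitely many discs of dimension at most $2N(\mu)$. The method developed by Yomdin \cite{Yo} and Gromov \cite{Gr} for the entropy conjecture then shows that these images fold too slowly to raise the dimension. This argument applies to other smooth gradient systems as well, see Remark \ref{rem:regular}.

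Section \ref{sec:prelim} contains preliminaries. Sections \ref{sec:local} and \ref{sec:global} treat well-posedness and uniform bounds. In Section \ref{sec:attr} we construct the attractor and study the flow near steady states, and in Section \ref{sec:dim} we determine the dimension. The reparametrization lemma is proved in the appendix.

\section{Mathematical preliminaries}\label{sec:prelim}

We regard $L^2=L^2(\R^d;\C)$ as a real Hilbert space, with scalar product $(u,v)=\re\int u\bar v\,dx$ and norm $\|\cdot\|$. Dimensions of subspaces are real dimensions. We abbreviate
\[
\gamma=\cos\vartheta,\quad p=2\sigma+2,\quad f(z)=\lambda|z|^{2\sigma}z,\quad G(u)=(H_\Omega-\mu)u+f(u),
\]
so that \eqref{GP} reads $\partial_t\psi=-e^{-i\vartheta}G(\psi)$. Constants $C,c>0$ may depend on the parameters of the equation.

\subsection{Spectral properties of the linear Hamiltonian}
Let $a_j$ be the annihilation operators of the harmonic oscillator $H_0$, and put $a_\pm=(a_1\mp ia_2)/\sqrt2$. Then $L=a_+^*a_+-a_-^*a_-$, and hence
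\[
H_\Omega=\tfrac{d\omega}2+(\omega-\Omega)a_+^*a_++(\omega+\Omega)a_-^*a_-+\omega a_3^*a_3.
\]
This gives \eqref{N}. The eigenfunctions are polynomials times $e^{-\omega|x|^2/2}$. We list the eigenvalues, with complex multiplicity, as $\frac{d\omega}2=E_1\le E_2\le\dots$, and denote by $P$ the spectral projection onto those below $\mu$. Its range has dimension $2N(\mu)$.

For an integer $K\ge1$, the map $k\mapsto\lfloor k/K\rfloor$ on $\N_0^d$ is $K^d$-to-one. Therefore $N(E_1+Ks)\le K^dN(E_1+s)$, and
\begin{equation}\label{doubling}
N(2\nu\mu)\le\Big\lceil\frac{2\nu\mu}{\mu-E_1}\Big\rceil^dN(\mu)\qquad\text{for }\mu>E_1.
\end{equation}

The operators $H_\Omega$ and $H_0$ have a common eigenbasis with comparable eigenvalues, so their powers have the same domains. In particular $(H_\Omega u,u)$ is equivalent to $\|u\|_\Sigma^2$. We shall use the Hilbert spaces
\[
Y=D(H_\Omega)\hookrightarrow H^2,\qquad Z=D(H_\Omega^{7/8})\hookrightarrow H^{7/4}\hookrightarrow L^\infty,
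\]
with norms $\|H_\Omega u\|$ and $\|H_\Omega^{7/8}u\|$. Then $Z\hookrightarrow X$, the embedding $Y\hookrightarrow Z$ is compact, and
\begin{equation}\label{interp}
\|u\|_Z\le\|u\|^{1/8}\|u\|_Y^{7/8}.
\end{equation}

\subsection{Properties of the nonlinearity}
Put $b=\max\{0,\sigma-(1+\sigma)\gamma\}$. The last condition in \eqref{range} says that $b=0$, and the constant in Theorem \ref{thm:main} is $\nu=1+b/\gamma$.

\begin{lemma}\label{lem:f}
The map $f:\C\to\C$ is $C^1$ in the real sense, $f'(z)$ is symmetric, and
\begin{equation}\label{fprime}
\re\big(\bar\zeta\,f'(z)\zeta\big)\ge\lambda|z|^{2\sigma}|\zeta|^2,\qquad
\re\big(e^{-i\vartheta}\bar\zeta\,f'(z)\zeta\big)\ge-b\lambda|z|^{2\sigma}|\zeta|^2.
\end{equation}
Moreover,
\begin{equation}\label{fdiff}
\re\big(e^{-i\vartheta}(f(z)-f(\zeta))\overline{(z-\zeta)}\big)\ge-Cb\,|\zeta|^{2\sigma}|z-\zeta|^2.
\end{equation}
\end{lemma}

\begin{proof}
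The first assertions follow from $f'(0)=0$ and
\[
f'(z)\zeta=\lambda|z|^{2\sigma}\big((1+\sigma)\zeta+\sigma z^2|z|^{-2}\bar\zeta\big).
\]
For $|z|=1$ and $\zeta=0$, the left side of \eqref{fdiff} equals $\gamma\lambda>0$. By continuity and homogeneity, there is $K\ge1$ such that it is nonnegative whenever $|z|\ge K|\zeta|$. If $|z|\le K|\zeta|$, we integrate \eqref{fprime} along the segment from $\zeta$ to $z$.
\end{proof}

Let $\Rc=\{\varphi\in Y:G(\varphi)=0\}$ be the set of steady states.

\begin{lemma}\label{lem:elliptic}
For $u\in Y$ one has $\|u\|_Y\le\|G(u)\|+|\mu|\|u\|$. If $\mu>0$ and $\varphi\in\Rc$, then $\lambda\|\varphi\|_{L^\infty}^{2\sigma}\le\mu$.
\end{lemma}

\begin{proof}
With $x^\perp=(-x_2,x_1,0)$ and $\nabla_\Omega=\nabla-i\Omega x^\perp$ we have
\[
H_\Omega=-\tfrac12\nabla_\Omega^2+\tfrac12\big(\omega^2|x|^2-\Omega^2|x^\perp|^2\big),
\]
and the potential is nonnegative. Let $g(z)=h(|z|)z$ be $C^1$, with $h\ge0$ nondecreasing. Then $g'(z)\ge0$ and $g'(z)(iz)=ig(z)$. Hence $\nabla_\Omega g(u)=g'(u)\nabla_\Omega u$, and integration by parts gives $(H_\Omega u,g(u))\ge0$.

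The choice $g=f$ yields $\|H_\Omega u\|\le\|H_\Omega u+f(u)\|$, which proves the first claim. For the second, take $h(s)=(s-s_0)_+^2$ with $\lambda s_0^{2\sigma}=\mu$. Then
\[
0=(G(\varphi),g(\varphi))\ge\int(\lambda|\varphi|^{2\sigma}-\mu)\,h(|\varphi|)\,|\varphi|^2\,dx,
\]
which forces $|\varphi|\le s_0$.
\end{proof}

The mass, energy and free energy of $u\in X$ are
\[
M(u)=\|u\|^2,\qquad E(u)=(H_\Omega u,u)+\frac\lambda{\sigma+1}\|u\|_{L^p}^p,\qquad F(u)=E(u)-\mu M(u).
\]
The next lemma is a form of \cite[Lemma 5.1]{CMS}.

\begin{lemma}\label{lem:coercive}
There is $\alpha\in(0,1)$ such that $M\le C(1+E)^\alpha$ on $X$. Consequently $\frac12E-C\le F\le CE$.
\end{lemma}

\begin{proof}
H\"older's inequality on the ball of radius $R$ gives
\begin{equation}\label{localize}
\|u\|^2\le CR^{d\sigma/(\sigma+1)}\|u\|_{L^p}^2+R^{-2}\|xu\|^2.
\end{equation}
For $R=(1+E)^{1/(2d)}$, the right side is at most $C(1+E)^{(\sigma+2)/(2\sigma+2)}+C(1+E)^{1-1/d}$. The bounds on $F$ follow from this and from $E_1M\le E$.
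\end{proof}

\section{Local well-posedness}\label{sec:local}

The operator $e^{-i\vartheta}H_\Omega$ is sectorial in $L^2$. Since $Z\hookrightarrow L^\infty$, the map $f:Z\to L^2$ is $C^1$ and Lipschitz on bounded sets. For integer $\sigma$ it is a continuous polynomial. The theory of semilinear parabolic equations \cite[Sections 3.3--3.5]{He} therefore gives the following.

\begin{proposition}\label{prop:local}
For $\psi_0\in Z$ there is a unique maximal solution
\[
\psi\in C([0,T^*);Z)\cap C((0,T^*);Y)\cap C^1((0,T^*);Z).
\]
If $T^*<\infty$, then $\psi$ is unbounded in $Z$. The map $\psi_0\mapsto\psi(t)$ is $C^1$ in $Z$, and $C^\infty$ if $\sigma$ is an integer. Its derivative is the solution operator of
\begin{equation}\label{lin}
\partial_tw=-e^{-i\vartheta}\big(H_\Omega-\mu+f'(\psi(t))\big)w.
\end{equation}
\end{proposition}

For such solutions, pairing the equation with $\psi$ and using $F'(u)=2G(u)$ gives the identities of \cite{CMS}:
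\begin{equation}\label{identities}
\frac{d}{dt}M(\psi)=-2\gamma\Big(F(\psi)+\frac{\lambda\sigma}{\sigma+1}\|\psi\|_{L^p}^p\Big),\qquad
\frac{d}{dt}F(\psi)=-2\gamma\|\partial_t\psi\|^2.
\end{equation}
Note also that $\|\partial_t\psi\|=\|G(\psi)\|$.

More generally, we call $\psi\in C(I;X)$ a solution if \eqref{GP} holds in the dual space $X^*$. In that case $\psi\in C^1(I;X^*)$.

\begin{lemma}\label{lem:diff}
Let $\psi,\phi\in C([s,t];X)$ be solutions. Then
\[
\|\psi(t)-\phi(t)\|\le\exp\Big(|\mu|(t-s)+C\int_s^tb\|\psi(\tau)\|_{L^\infty}^{2\sigma}\,d\tau\Big)\|\psi(s)-\phi(s)\|,
\]
provided the integral is finite. For $b=0$ the integral is read as zero.
\end{lemma}

\begin{proof}
The difference $w$ lies in $C([s,t];X)\cap C^1([s,t];X^*)$, so $\|w\|^2$ can be differentiated. By \eqref{fdiff} and $H_\Omega\ge0$,
\[
\tfrac12\tfrac d{dt}\|w\|^2\le\big(|\mu|+Cb\|\psi\|_{L^\infty}^{2\sigma}\big)\|w\|^2.
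\]
Gronwall's lemma completes the proof.
\end{proof}

\section{Global existence and uniform bounds}\label{sec:global}

\subsection{Global existence}
The following proof is the only place where \eqref{range} is used.

\begin{proposition}\label{prop:global}
Let $\psi_0\in X$ with $E(\psi_0)\le R$. Then \eqref{GP} has a unique solution $\psi\in C([0,\infty);X)$. For $t>0$ it has the regularity of Proposition \ref{prop:local}, and
\begin{gather}
\sup_{t\ge0}E(\psi(t))+\int_0^\infty\|\partial_t\psi\|^2\,dt\le C_R,\label{est1}\\
\|\psi(t)\|_Y\le C_R\max\{1,t^{-1/2}\}.\label{est2}
\end{gather}
For any other solution $\phi$ and $0\le s\le t$,
\begin{equation}\label{est3}
\|\psi(t)-\phi(t)\|\le C_Re^{C_R(t-s)}\|\psi(s)-\phi(s)\|.
\end{equation}
\end{proposition}

\begin{proof}
First let $\psi_0\in Z$, and work on $[0,T^*)$. Estimate \eqref{est1} follows from \eqref{identities} and Lemma \ref{lem:coercive}. Lemma \ref{lem:elliptic} then gives
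\begin{equation}\label{H2}
\|\psi\|_{H^2}\le C\|\psi\|_Y\le C_R(1+\|\partial_t\psi\|).
\end{equation}
We use the inequality $\|u\|_{L^\infty}\le C\|u\|_{H^1}^{1-\kappa}\|u\|_{H^2}^\kappa$, with $\kappa=\min\{1,1/\sigma\}$ if $d=2$, and with $\kappa=\frac12$ (Agmon's inequality) if $d=3$. By \eqref{range}, either $\sigma\kappa\le1$ or $b=0$. In both cases
\[
b\|\psi\|_{L^\infty}^{2\sigma}\le C_R(1+\|\partial_t\psi\|^2).
\]
Together with \eqref{est1} and Lemma \ref{lem:diff}, this proves \eqref{est3}.

Apply \eqref{est3} to $\phi=\psi(\cdot+h)$, divide by $h$ and let $h\to0$. This gives $\|\partial_t\psi(t)\|\le C_R\|\partial_t\psi(s)\|$ for $0<s\le t\le s+1$. Squaring and integrating in $s$, we find $\min\{t,1\}\|\partial_t\psi(t)\|^2\le C_R$. Now \eqref{H2} yields \eqref{est2}, and so $T^*=\infty$.

For general $\psi_0\in X$, choose $\psi_0^k\in C_0^\infty$ converging to $\psi_0$ in $X$. By \eqref{est3} the solutions converge in $C([0,T];L^2)$. By \eqref{est2} and \eqref{interp} they converge in $C([t_0,T];Z)$ for all $0<t_0<T$. For $t>0$ the limit $\psi$ is thus a solution as in Proposition \ref{prop:local}, and $F(\psi(t))\le F(\psi_0)$.

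As $t\to0$, we have $\psi(t)\to\psi_0$ strongly in $L^2$ and weakly in $X$, and $\limsup E(\psi(t))\le E(\psi_0)$. Both terms of $E$ are weakly lower semicontinuous, so both converge. By uniform convexity, $\psi(t)\to\psi_0$ in $X$. The three estimates now follow as before, and \eqref{est3} implies uniqueness.
\end{proof}

We write $\psi(t)=S(t)\psi_0$.

\subsection{Bounds independent of the initial data}

\begin{proposition}\label{prop:absorb}
There is a closed ball $\B$ of $Y$ such that $S(t)X\subset\B$ for all $t\ge3$. Moreover, $F(S(t)\psi_0)\le C/(t-1)$ for all $t>1$ and $\psi_0\in X$.
\end{proposition}

\begin{proof}
By \eqref{identities} and Lemma \ref{lem:coercive},
\[
\frac{d}{dt}M(\psi)\le-2\gamma F(\psi)\le-cM(\psi)^{1/\alpha}+C.
\]
As $1/\alpha>1$, this implies $M(\psi(1))\le C$ with $C$ independent of $\psi_0$. Since $F$ is nonincreasing along the solution,
\[
2\gamma(t-1)F(\psi(t))\le2\gamma\int_1^tF(\psi(s))\,ds\le M(\psi(1))\le C.
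\]
In particular $E(\psi(2))\le C$. We conclude by applying \eqref{est2} from time $2$ on.
\end{proof}

\section{The global attractor and its properties}\label{sec:attr}

\subsection{Existence of a global attractor}
The semigroup $S(t)$ is continuous on $Z$, and $\B$ is a compact absorbing set in $Z$. By \cite[Chapter I, Theorem 1.1]{Te}, it has a global attractor $\A\subset\B$. That is, $\A$ is compact and connected in $Z$, satisfies $S(t)\A=\A$, and attracts $\B$ in the norm of $Z$. Since $S(3)X\subset\B$, it attracts all of $X$ uniformly. It follows that $\A=\bigcap_{t\ge0}S(t)X$, and that $\A$ is the set of values of the solutions defined on $\R$.

\begin{lemma}\label{lem:A}
The Hausdorff and fractal dimensions of $\A$ are the same in $L^2$, $X$ and $Z$. Every $u\in\A$ satisfies
\begin{equation}\label{Pu}
\|u\|_{L^p}^p\le C\|Pu\|^2,\qquad \|u\|_Z\le C\|Pu\|^{1/(4p)}.
\end{equation}
In particular, $\A=\{0\}$ if $\mu\le E_1$.
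\end{lemma}

\begin{proof}
Let $w$ be the difference of two solutions in $\A$. They are bounded in $L^\infty$, so Duhamel's formula and \eqref{est3} give
\[
\|w(1)\|_Z\le C\|w(0)\|+C\int_0^1(1-s)^{-7/8}\|w(s)\|\,ds\le C\|w(0)\|.
\]
Thus $S(1)$ is a Lipschitz map from $\A\subset L^2$ onto $\A\subset Z$. As $Z\hookrightarrow X\hookrightarrow L^2$, the first claim follows.

By Proposition \ref{prop:absorb} and invariance, $F\le0$ on $\A$. Hence
\[
\frac\lambda{\sigma+1}\|u\|_{L^p}^p\le-\big((H_\Omega-\mu)u,u\big)\le|\mu|\,\|Pu\|^2.
\]
Also $(H_\Omega u,u)\le\mu\|u\|^2$, so $\|xu\|\le C\|u\|$. Taking $R$ large in \eqref{localize}, we get $\|u\|\le C\|u\|_{L^p}\le C\|Pu\|^{2/p}$. The second bound in \eqref{Pu} now follows from \eqref{interp}. Finally, $P=0$ if $\mu\le E_1$.
\end{proof}

From now on we assume $\mu>E_1$ and put $n=2N(\mu)$.

\subsection{Convergence to steady states}

\begin{lemma}\label{lem:PS}
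If $u_k\in\B$ and $\|G(u_k)\|\to0$, then a subsequence converges in $Y$ to a steady state. In particular, $\Rc\subset\B$ is compact in $Y$.
\end{lemma}

\begin{proof}
A subsequence converges in $Z$. Along it, $H_\Omega u_k=G(u_k)+\mu u_k-f(u_k)$ converges in $L^2$.
\end{proof}

The next result rests on the gradient inequality of \L ojasiewicz and Simon \cite{Si}. We include Simon's reduction, which is short in our setting.

\begin{proposition}\label{prop:length}
Let $\sigma$ be an integer. There is a constant $C$ such that
\[
\int_I\|\partial_t\psi\|\,dt\le C
\]
for every solution $\psi$ that stays in $\B$ on an interval $I$.
\end{proposition}

\begin{proof}
Fix $\varphi\in\Rc$. The operator $\Lc=G'(\varphi)=H_\Omega-\mu+f'(\varphi)$ is self-adjoint on the real space $L^2$, with domain $Y$ and compact resolvent. Let $\Pi_0$ be the orthogonal projection onto its kernel. The map $\Phi(u)=G(u)+\Pi_0(u-\varphi)$ from $Y$ to $L^2$ is analytic, and $\Phi'(\varphi)$ is invertible. So $\Phi$ has an analytic local inverse $\Psi$.

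Put $g(\xi)=F(\Psi(\xi))$ for small $\xi\in\ker\Lc$. By \L ojasiewicz's inequality for analytic functions of finitely many variables, there is $\theta\in(0,\frac12]$ such that $|g(\xi)-g(0)|^{1-\theta}\le C|\nabla g(\xi)|$ near $0$.

For $u$ close to $\varphi$ in $Y$, let $\xi=\Pi_0(u-\varphi)$ and $v=\Psi(\xi)$. Then
\[
\|u-v\|_Y\le C\|\Phi(u)-\xi\|=C\|G(u)\|,
\]
so $\|G\|\le C\|G(u)\|$ on the segment from $u$ to $v$. Since $F'=2G$, we get $|F(u)-g(\xi)|\le C\|G(u)\|^2$ and $|\nabla g(\xi)|\le C\|G(u)\|$. Hence
\[
|F(u)-F(\varphi)|^{1-\theta}\le C\|G(u)\|
\]
in a $Y$-neighborhood of $\varphi$.

Finitely many of these neighborhoods, with centers $\varphi_j$, cover $\Rc$. On the rest of $\B$, the norm $\|G\|$ is bounded away from zero by Lemma \ref{lem:PS}, while $F$ is bounded. With the smallest of the exponents $\theta$, and with $\Theta(s)=\min_j|s-F(\varphi_j)|^{1-\theta}$, we obtain $\Theta(F(u))\le C\|G(u)\|$ on all of $\B$. By \eqref{identities},
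\[
\|\partial_t\psi\|\le-\frac{C}{\Theta(F(\psi))}\,\frac{d}{dt}F(\psi)
\]
whenever $\partial_t\psi\ne0$, apart from at most finitely many times at which $F(\psi)$ crosses a zero of $\Theta$. The claim follows because $1/\Theta$ is integrable on bounded intervals.
\end{proof}

For integer $\sigma$, every solution therefore converges in $L^2$ as $t\to+\infty$, and by \eqref{interp} also in $Z$. The limit is a steady state by Lemma \ref{lem:PS}. Solutions in $\A$ converge in the same way as $t\to-\infty$. Unless the solution is stationary, the two limits have different free energies.

\subsection{The flow near a steady state}
We first record two standard consequences of the Lyapunov-Perron method, in the form needed later. Balls $B(\varphi,\delta)$ are open and refer to the norm of $Z$. An \emph{orbit} of a map $S$ is a finite or infinite sequence with $u_{k+1}=Su_k$.

\begin{lemma}\label{lem:LP}
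Let $S$ be a $C^1$ map on a Hilbert space $Z$ with fixed point $\varphi$, and suppose that $T=DS(\varphi)$ has no spectrum on the circle $|z|=\rho>0$. Let $\Pi$ be the spectral projection for $|z|>\rho$, with range $Z_+$. There are $\delta,C>0$ with the following properties.
\begin{itemize}
\item[(a)] If $u_0,\dots,u_m$ is an orbit in $B(\varphi,\delta)$ and $\rho^m\|u_0-\varphi\|_Z\le\delta$, then some $v\in\varphi+Z_+$ satisfies
\[
\|S^kv-u_k\|_Z\le C\rho^k\|u_0-\varphi\|_Z,\qquad0\le k\le m.
\]
\item[(b)] If $\rho>1$, then for each $\xi\in Z_+$ with $\|\xi\|_Z\le\delta$ there is a bounded orbit $(u_k)_{k\le0}$ with $\Pi(u_0-\varphi)=\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi'=1-\Pi$. There are $\rho_-<\rho<\rho_+$ and $C_0$ such that $\|T^k\Pi'\|\le C_0\rho_-^k$ and $\|T^{-k}\Pi\|\le C_0\rho_+^{-k}$ for $k\ge0$. Choose $\eta>0$ with
\[
C_0\eta\Big(\frac1{\rho-\rho_-}+\frac1{\rho_+-\rho}\Big)\le\frac12,
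\]
and then $\delta$ such that $\|DS-T\|\le\eta$ on $B(\varphi,(1+2C_0)\delta)$.

For (a), put $R_j(w)=S(u_j+w)-Su_j-Tw$. It vanishes at $0$ and is $\eta$-Lipschitz for $\|w\|_Z\le2C_0\delta$. Consider, for $0\le k\le m$, the system
\[
w_k=-T^k\Pi'(u_0-\varphi)+\sum_{0\le j<k}T^{k-1-j}\Pi'R_j(w_j)-\sum_{k\le j<m}T^{k-1-j}\Pi R_j(w_j).
\]
In the norm $\max_k\rho^{-k}\|w_k\|_Z$, the right side is a contraction with constant $\frac12$ of the closed ball of radius $2C_0\|u_0-\varphi\|_Z$. Its fixed point satisfies $w_{k+1}=Tw_k+R_k(w_k)$, so $u_k+w_k$ is an orbit. Moreover $\Pi'(u_0+w_0-\varphi)=0$, and we take $v=u_0+w_0$.

For (b), put $R(w)=S(\varphi+w)-\varphi-Tw$, and solve in the same way, for $k\le0$,
\[
w_k=T^k\xi+\sum_{j<k}T^{k-1-j}\Pi'R(w_j)-\sum_{k\le j<0}T^{k-1-j}\Pi R(w_j)
\]
in the set $\sup_k\rho^{-k}\|w_k\|_Z\le2C_0\|\xi\|_Z$. Then $u_k=\varphi+w_k$ is the required orbit.
\end{proof}

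We apply this to $S=S(1)$. For $\varphi\in\Rc$ we have $DS(\varphi)=\exp(-e^{-i\vartheta}\Lc)$, with $\Lc=H_\Omega-\mu+f'(\varphi)$. This operator maps $L^2$ boundedly into $Y$, so it is compact on $Z$. For $\vartheta\ne0$ it need not be normal. We count its eigenvalues by an inertia argument, as in the matrix theorem of Ostrowski and Schneider \cite{OS}.

\begin{lemma}\label{lem:index}
Let $\varphi\in\Rc\setminus\{0\}$. The spectral subspace $Z_+$ of $DS(\varphi)$ for $|z|\ge1$ has dimension at most $n$.
\end{lemma}

\begin{proof}
The space $Z_+\subset Y$ is finite dimensional and invariant under the linearized flow. On it this flow is given by a matrix whose eigenvalues have nonnegative real parts. So each $w_0\in Z_+$ lies on a solution $w(t)$, $t\in\R$, which grows at most polynomially as $t\to-\infty$.

Let $Q(w)=(\Lc w,w)$, and let $\ell$ be the smallest positive eigenvalue of $\Lc$. Then $\ell Q(w)\le\|\Lc w\|^2$, and
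\[
\frac d{dt}Q(w)=-2\gamma\|\Lc w\|^2\le-2\gamma\ell\,Q(w).
\]
Thus $Q(w_0)\le e^{2\gamma\ell t}Q(w(t))$ for $t\le0$. Letting $t\to-\infty$ shows that $Q\le0$ on $Z_+$.

Suppose now that $w\in Z_+$ and $Pw=0$. By \eqref{fprime},
\[
0\ge Q(w)\ge\big((H_\Omega-\mu)w,w\big)+\lambda\int|\varphi|^{2\sigma}|w|^2\,dx,
\]
and both terms on the right are nonnegative. Hence $H_\Omega w=\mu w$, and $w$ vanishes on the nonempty open set $\{\varphi\ne0\}$. Since $w$ is a polynomial times a Gaussian, $w=0$. So $P$ is injective on $Z_+$.
\end{proof}

At $\varphi=0$ this count fails when $\mu$ is an eigenvalue, because of the neutral modes. The next proof shows that they do not contribute on $\A$.

\begin{proposition}\label{prop:track}
For each $\varphi\in\Rc$ there are $\delta_\varphi,\kappa_\varphi,C_\varphi>0$, and a bounded subset $\D_\varphi$ of an affine subspace of $Z$ of dimension at most $n$, with the following property. For every orbit $u_0,\dots,u_m$ of $S$ in $\A\cap B(\varphi,\delta_\varphi)$, some $v\in\D_\varphi$ satisfies
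\begin{equation}\label{track}
\|S^kv-u_k\|_Z\le C_\varphi e^{-\kappa_\varphi k},\qquad0\le k\le m.
\end{equation}
\end{proposition}

\begin{proof}
If $\varphi\ne0$, choose $\rho<1$ such that $DS(\varphi)$ has no spectrum in $\rho\le|z|<1$. Then apply Lemmas \ref{lem:LP}(a) and \ref{lem:index}.

Let $\varphi=0$, and put $\beta=\gamma(\mu-E_{N(\mu)})>0$. For $\psi(t)=S(t)u_0\in\A$ and $y=\|P\psi\|$, the equation and \eqref{Pu} give
\[
\frac12\frac d{dt}y^2\ge\beta y^2-C\|\psi\|_{L^p}^{p-1}\,y\ge\beta y^2-Cy^{1+2(p-1)/p}.
\]
The last exponent exceeds $2$. So there is $y_*>0$ such that $\frac d{dt}y^2\ge\beta y^2$ whenever $y\le y_*$. If $\delta_0$ is small, then $y(m)<y_*$. Going backwards in time, $y$ then stays below $y_*$, and $y(0)\le e^{-\beta m/2}y(m)$. By \eqref{Pu},
\[
\|u_0\|_Z\le C\delta_0^{1/(4p)}e^{-2\kappa m},\qquad\kappa=\frac\beta{16p}.
\]
The eigenvalues of $DS(0)$ have moduli $e^{\gamma(\mu-E_j)}$. For $\rho=e^\kappa\in(1,e^\beta)$ we therefore have $\Pi=P$ in Lemma \ref{lem:LP}. Part (a) of that lemma applies if $\delta_0$ is small. It gives $v$ in the range of $P$ with
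\[
\|S^kv-u_k\|_Z\le Ce^{\kappa k-2\kappa m}\le Ce^{-\kappa k}.
\]
In both cases, \eqref{track} with $k=0$ shows that $v$ lies in a fixed bounded set.
\end{proof}

\section{Dimension of the attractor}\label{sec:dim}

\subsection{Bounds for general powers}
The lower bound comes from the unstable manifold of zero, as in \cite{BV}. The upper bound uses volume contraction, as in \cite{CMS}, but we estimate the nonlinear term by its values at steady states.

\begin{proposition}\label{prop:twosided}
One has $2N(\mu)\le\dH\A\le\dF\A\le4N(2\nu\mu)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:LP}(b) at $\varphi=0$, with $\rho>1$ so close to $1$ that $\Pi=P$. The points $u_0$ obtained there lie in $S(k)X$ for all $k$, and hence in $\A$. So $P\A$ contains a ball of the range of $P$. Since $P$ is Lipschitz, $\dH\A\ge n$.

For the upper bound we use the following theorem of Chepyzhov and Ilyin \cite{CI}. Let $\K$ be a compact subset of a Hilbert space, mapped onto itself by a map that is uniformly quasi-differentiable on $\K$. Suppose that the quasi-differential $U(u)$ is compact and norm continuous in $u\in\K$. If the product $\omega_m(U(u))$ of its first $m$ singular values satisfies $\sup_{\K}\omega_m<1$, then $\dF\K\le m$.

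We take $\K=\A\subset L^2$, the map $S(T)$, and for $U(u)$ the solution operator of \eqref{lin} at time $T$ along $\psi(t)=S(t)u$. The difference of two solutions $\phi,\psi$ in $\A$ solves \eqref{lin} with $f'(\psi)$ replaced by $\int_0^1f'(\psi+s(\phi-\psi))\,ds$. By \eqref{est3} and \eqref{interp}, this coefficient and $f'(\phi)$ both differ from $f'(\psi)$ by $o(1)$ in $L^\infty([0,T]\times\R^d)$, uniformly as $\|\phi(0)-\psi(0)\|\to0$. Duhamel's formula and Gronwall's lemma then give uniform quasi-differentiability and continuity of $U$. Compactness of $U(u)$ follows from parabolic smoothing.

Let $m=4N(2\nu\mu)$. Half of the eigenvalues $E_1,\dots,E_{m/2}$ are at least $2\nu\mu$, and the others are positive. Hence every orthonormal family $\chi_1,\dots,\chi_m$ of the real space $L^2$ satisfies
\[
\sum_{j=1}^m(H_\Omega\chi_j,\chi_j)\ge2\sum_{j=1}^{m/2}E_j=m(\nu\mu+\varepsilon_0)
\]
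with some $\varepsilon_0>0$. By Liouville's formula \cite[Chapter V]{Te}, \eqref{fprime} and $\gamma(\nu-1)=b$,
\[
\log\omega_m(U(u))\le-m(b\mu+\gamma\varepsilon_0)T+mb\int_0^T\lambda\|\psi(t)\|_{L^\infty}^{2\sigma}\,dt.
\]
Given $\varepsilon>0$, Lemmas \ref{lem:elliptic} and \ref{lem:PS} provide $\eta>0$ such that $\lambda\|\psi\|_{L^\infty}^{2\sigma}\le\mu+\varepsilon$ whenever $\|G(\psi)\|\le\eta$. By \eqref{est1}, the remaining times have measure at most $C\eta^{-2}$. The integral is thus at most $(\mu+\varepsilon)T+C_\varepsilon$, uniformly in $u\in\A$. Choosing $b\varepsilon<\gamma\varepsilon_0$ and then $T$ large, we obtain $\sup_\A\omega_m<1$.
\end{proof}

\subsection{The fractal dimension of smooth gradient-like systems}
The sharp upper bound follows from a general statement.

\begin{proposition}\label{prop:abstract}
Let $Z$ be a real Hilbert space, $S:Z\to Z$ a $C^\infty$ map, $\K\subset Z$ a compact set with $S\K=\K$, and $n\ge1$. Assume the following.
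\begin{itemize}
\item[(A)] For each $\delta>0$ there is an integer $K(\delta)$ such that every orbit $(u_k)_{k\le0}$ in $\K$ splits into at most $K(\delta)$ consecutive pieces of diameter at most $\delta$.
\item[(B)] Each fixed point $\varphi\in\K$ has the property stated in Proposition \ref{prop:track}, with $\K$ in place of $\A$.
\end{itemize}
Then $\dF\K\le n$.
\end{proposition}

\begin{proof}
\emph{Step 1: approximation by finitely many discs.}
By compactness there are $\Lambda\ge1$ and $\varepsilon_1>0$ such that $\|DS\|\le\Lambda$ on the $\varepsilon_1$-neighborhood of $\K$. Cover the fixed points in $\K$ by finitely many balls $B(\varphi_j,\delta_{\varphi_j}/3)$, and put
\[
\kappa=\min_j\kappa_{\varphi_j},\qquad C_1=\max_jC_{\varphi_j},\qquad\D=\bigcup_j\D_{\varphi_j}.
\]
A point $u\in\K$ with $\|Su-u\|_Z$ small is close to a fixed point, again by compactness. So there is $\delta_1>0$ such that every orbit in $\K$ with at least two terms and diameter at most $\delta_1$ lies in one of the balls $B(\varphi_j,\delta_{\varphi_j})$. Put $K=K(\delta_1)$, and fix an integer $a\ge2$ with $e^{\kappa(a-2)}\ge\Lambda$.

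Let $\ell\in\N$ satisfy $C_1e^{-\kappa\ell}<\varepsilon_1$, and let $(u_k)_{k\le0}$ be an orbit in $\K$. We claim that there are $m\in\{a\ell,a^2\ell,\dots,a^K\ell\}$ and $v\in\D$ with
\begin{equation}\label{shadow}
\|S^kv-u_{k-m}\|_Z\le C_1e^{-\kappa\min\{k,\ell\}},\qquad0\le k\le m.
\end{equation}
Indeed, the splitting in (A) has at most $K-1$ breaks. So one of the $K$ index intervals $[-a^{i+1}\ell,-a^i\ell]$, $0\le i<K$, lies within a single piece. Write it as $[-m,-t]$, where $m=at$ and $t\ge\ell$. By (B), there is $v\in\D$ with
\[
\|S^kv-u_{k-m}\|_Z\le C_1e^{-\kappa k}\qquad\text{for }0\le k\le(a-1)t.
\]
Each of the remaining $t$ steps multiplies the error by at most $\Lambda$, as long as the error is below $\varepsilon_1$. Since
\[
C_1e^{-\kappa(a-1)t}\Lambda^t\le C_1e^{-\kappa t}\le C_1e^{-\kappa\ell}<\varepsilon_1,
\]
this proves \eqref{shadow}. The numbers $\Lambda$, $\kappa$, $a$, $K$ remain fixed from now on.

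\smallskip
\emph{Step 2: Yomdin's iteration.}
Fix integers $r,\tau\ge1$ and let $J=(0,1)^n$. A \emph{$\delta$-chart} is a map $g\in C^r(J;Z)$ with $\|\partial^\alpha g\|_Z\le\delta$ for $1\le|\alpha|\le r$. Its image has diameter at most $n\delta$.

On some neighborhood of $\K$ we have $\|DS^\tau\|\le2\Lambda^\tau$, and the derivatives of $S^\tau$ of orders $2,\dots,r$ are bounded. Let $\delta$ be small, and let $g$ be a $\delta$-chart whose image comes within $\delta$ of $\K$. The chain rule gives, for $|\alpha|=r$,
\[
\|\partial^\alpha(S^\tau\circ g)\|_Z\le2\Lambda^\tau\delta+C(r,\tau)\delta^2\le3\Lambda^\tau\delta.
\]
We fix such a $\delta$, depending on $r$ and $\tau$. Apply Lemma \ref{lem:Yomdin} to $\delta^{-1}S^\tau\circ g$. It shows that the part of $S^\tau g(J)$ in any closed ball of radius $\delta$ is covered by the images of at most
\[
\Gamma_*=C_{n,r}(3\Lambda^\tau)^{n/r}
\]
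$\delta$-charts. We iterate this, discarding at each stage the charts that miss the ball. For any $\delta$-chart $g$ and any $z_0,\dots,z_s\in\K$, we find that
\begin{equation}\label{tube}
\big\{S^{s\tau}y:\ y\in g(J),\ \|S^{i\tau}y-z_i\|_Z\le\delta\text{ for }0\le i\le s\big\}
\end{equation}
is covered by the images of at most $\Gamma_*^s$ $\delta$-charts.

\smallskip
\emph{Step 3: counting.}
In this step, constants may depend on $r$, $\tau$ and $\delta$, but not on $\ell$. Choose $k_0\in\tau\N$ with $C_1e^{-\kappa k_0}\le\delta/2$. The set $S^{k_0}\D$ lies in finitely many smooth images of the closed $n$-cube. After subdividing the cubes, we can cover it by a fixed finite family of $\delta$-charts. Fix also a finite $\delta/4$-net $\mathcal Z\subset\K$ of $\K$.

Let $\ell\in\tau\N$ be large, with $\ell\ge k_0$, and let $u_0\in\K$. Since $S\K=\K$, there is an orbit $(u_k)_{k\le0}$ in $\K$ ending at $u_0$. Take $m$ and $v$ from \eqref{shadow}, and put $s=(m-k_0)/\tau\le a^K\ell/\tau$. By (A), there is a sequence $z_0,\dots,z_s$ in $\mathcal Z$, with fewer than $K(\delta/4)$ changes of value, such that
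\[
\|u_{k_0+i\tau-m}-z_i\|_Z\le\delta/2,\qquad0\le i\le s.
\]
There are at most $C\ell^{K(\delta/4)}$ choices for $m$ and such a sequence. By \eqref{shadow}, the point $y=S^{k_0}v$ satisfies the constraints in \eqref{tube}, and $\|S^{s\tau}y-u_0\|_Z\le C_1e^{-\kappa\ell}$.

Thus $\K$ lies within $C_1e^{-\kappa\ell}$ of the images of at most $C\ell^{K(\delta/4)}\Gamma_*^{a^K\ell/\tau}$ $\delta$-charts. Each image is covered by $Ce^{n\kappa\ell}$ balls of radius $e^{-\kappa\ell}$. So $\K$ is covered by at most
\[
C\,\ell^{K(\delta/4)}\,\Gamma_*^{a^K\ell/\tau}\,e^{n\kappa\ell}
\]
balls of radius $(C_1+1)e^{-\kappa\ell}$. These radii form a geometric sequence, and letting $\ell\to\infty$ gives
\[
\dF\K\le n+\frac{a^K}{\kappa}\Big(\frac{\log(3^{n/r}C_{n,r})}{\tau}+\frac nr\log\Lambda\Big).
\]
Finally, let $\tau\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
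Well-posedness is Proposition \ref{prop:global}. The attractor, the case $\mu\le\frac{d\omega}2$ and the convergence of solutions were treated in Section \ref{sec:attr}. For $\mu>\frac{d\omega}2$, Proposition \ref{prop:twosided} gives (ii) and shows that $\A\ne\{0\}$.

It remains to prove $\dF\A\le2N(\mu)$ for integer $\sigma$. We apply Proposition \ref{prop:abstract} to $\K=\A$ and $S=S(1)$, which is $C^\infty$ on $Z$. By Proposition \ref{prop:length}, every solution in $\A$ splits into at most $C/\eta+1$ consecutive pieces of $L^2$-length at most $\eta$. By \eqref{interp}, their diameters in $Z$ are at most $C\eta^{1/8}$. This gives (A). The fixed points of $S$ are steady states by \eqref{identities}, so (B) is Proposition \ref{prop:track}.
\end{proof}

\begin{remark}\label{rem:regular}
Proposition \ref{prop:abstract} also covers the regular attractors of \cite{BV} when the time-one map is $C^\infty$ on a Hilbert space. Suppose that there are finitely many fixed points, all hyperbolic with finite instability index. Suppose also that a continuous function on the attractor decreases strictly under $S$ at all other points. Outside a given neighborhood of the fixed points, this function drops by a fixed amount at each step. So an orbit has a bounded number of terms there, which gives (A). Lemma \ref{lem:LP}(a) gives (B), with $n$ the largest index. The fractal dimension of such an attractor therefore equals its Hausdorff dimension, however the stable and unstable manifolds intersect.
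\end{remark}

\appendix

\section{The reparametrization lemma in a Hilbert space}

Let $J=(0,1)^n$. We use the algebraic lemma of Yomdin and Gromov \cite{Yo,Gr}, for which complete proofs are given in \cite{Bu,BN}:

\smallskip
\emph{Let $W\subset[-1,1]^k$ be an $n$-dimensional set defined by polynomial equations and strict inequalities whose degrees add up to at most $\beta$. Then $W$ is covered by the images of at most $C(k,\beta,r)$ maps in $C^r(J;W)$ whose derivatives of orders $1,\dots,r$ are bounded by one.}
\smallskip

The following lemma is Yomdin's when the target is finite dimensional. His proof carries over because a Taylor polynomial takes values in a subspace whose dimension depends only on $n$ and $r$.

\begin{lemma}\label{lem:Yomdin}
For $n,r\ge1$ there is $C_{n,r}\ge1$ with the following property. Let $Z$ be a real Hilbert space, $B\subset Z$ a closed ball of radius one, and $\Gamma\ge1$. Let $h\in C^r(J;Z)$ satisfy $\|\partial^\alpha h\|_Z\le\Gamma$ for $|\alpha|=r$. Then $h(J)\cap B$ is covered by the images of at most $C_{n,r}\Gamma^{n/r}$ maps $g\in C^r(J;Z)$ with $\|\partial^\alpha g\|_Z\le1$ for $1\le|\alpha|\le r$.
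\end{lemma}

\begin{proof}
For an integer $q\ge1$, the cube $J$ is a union of $(2q-1)^n$ open cubes of side $1/q$. Rescaling one of them to $J$ multiplies derivatives of order $j$ by $q^{-j}$. Taking $q=\lceil\Gamma^{1/r}\rceil$ reduces the claim to the case $\Gamma=1$. We may also assume that $B$ is centered at zero.

Let $\mathcal P$ be the Taylor polynomial of $h$ of degree $r-1$ at the center of $J$. Then $h-\mathcal P$ and its derivatives up to order $r$ are bounded by some $c=c(n,r)$. The coefficients of $\mathcal P$ span a subspace of dimension at most $k=\binom{n+r-1}{n}$, which we identify isometrically with a subspace of $\R^k$. Put
\[
W=\big\{(t,y)\in J\times\R^k:\ (2+c)\,y=\mathcal P(t),\ |y|^2<1\big\}.
\]
The projection of $W$ to $J$ contains $h^{-1}(B)$. If $W$ is empty, there is nothing to prove. Otherwise $W$ has dimension $n$, and the degrees in its definition are bounded in terms of $n$ and $r$.

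The algebraic lemma covers $W$ by $C(n,r)$ maps of the form $(\phi_i,\mathcal P\circ\phi_i/(2+c))$, with derivatives of orders $1,\dots,r$ bounded by one. The maps
\[
h\circ\phi_i=\mathcal P\circ\phi_i+(h-\mathcal P)\circ\phi_i
\]
cover $h(J)\cap B$. By the chain rule, their derivatives of orders $1,\dots,r$ are bounded in terms of $n$ and $r$. One more subdivision of $J$ makes these bounds at most one.
\end{proof}

\end{document}
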